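# Hyperbolicity versus amenability for planar graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Federici and Georgakopoulos determined how Gromov hyperbolicity, non-amenability and bounded face length are related in plane graphs of bounded degree. We derive their theorem from two short lemmas, each proved from the definitions. No result about hyperbolic spaces is quoted. One further counting argument removes the bound on the degrees, which answers the two problems at the end of their paper.

## 1. Introduction

We use the definitions of [FG]. Graphs are simple and locally finite, and need not be connected. Throughout, $G$ is a graph with a topological embedding in $\mathbb R^2$ whose vertices have no accumulation point. Thus every bounded subset of the plane contains only finitely many vertices.

For a vertex set $S$, let $\partial S$ be the set of vertices outside $S$ that have a neighbour in $S$.

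- $G$ is *non-amenable* if there is $h>0$ with $|\partial S|\ge h|S|$ for all finite $S$.
- $G$ is *weakly non-amenable* if there is a non-decreasing, divergent $f\colon\mathbb N\to\mathbb N$ with $|S|\le f(|\partial S|)$ for all finite $S$.
- $G$ is *hyperbolic* if there is an integer $\delta\ge0$ such that every vertex on a side of a geodesic triangle is within distance $\delta$ of a vertex on one of the other two sides. (Allowing interior points of edges changes $\delta$ by at most 1.)
- A *face* is a component of $\mathbb R^2\setminus G$. Its *boundary* consists of the vertices and edges in its closure, and its *length* is the number of these edges. A face is *finite* ("bounded" in [FG]) if its length is finite. $G$ has *bounded codegree* if the lengths of its finite faces are bounded.

**Theorem 1** ([FG, Theorem 2]). *Suppose that $G$ has maximum degree $\Delta<\infty$.*

1. *If $G$ is non-amenable and has bounded codegree, then it is hyperbolic.*
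2. *If $G$ is hyperbolic and weakly non-amenable, then it has bounded codegree.*
3. *If $G$ is hyperbolic and weakly non-amenable, and has no infinite face and no finite component, then it is non-amenable.*

The exclusion of finite components in (3) is tacit in [FG]. It is necessary, because a finite component has empty boundary.

Non-amenability implies weak non-amenability, so the equivalence [FG, Theorem 1] follows at once. Namely, if $G$ has no infinite face and no finite component, then it is hyperbolic and weakly non-amenable if and only if it is non-amenable and has bounded codegree.

### Previous proofs

To my knowledge, the only published proof of the whole theorem is the one in [FG].

- It proves (1) and (3) from the two directions of the theorem that hyperbolicity is equivalent to a linear isoperimetric inequality for fillings of cycles [Gr, Bo].
- To apply that theorem it constructs an auxiliary graph of minimum degree at least 3. It then uses the quasi-isometry invariance of both hyperbolicity and non-amenability.
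- It proves (2) separately, enclosing each face in a geodesic cycle by means of a lattice of "closest" geodesics.

Earlier, Oh [Oh, Theorem 6(a)] proved a version of (1) that needs no bound on vertex degrees. His graphs are connected, have minimum degree at least 3, a simple dual and no infinite face. His proof also ends by quoting a criterion for hyperbolicity. The authors of [FG] also credit a random-walk argument of Northshield [No].

### What is new

The proof below uses none of the tools listed above. Its only inputs are winding numbers and elementary facts about finite plane graphs.

- For (1), exponential growth of balls forces every vertex inside a geodesic triangle to be near its perimeter. A parity count then shows that the triangle is thin.
- For (2) and (3), the inside of a cycle of length $n$ is covered by $n$ pieces, each with boundedly many vertices. Part (2) follows because a face lies in a single piece. Part (3) follows by counting the pieces.

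The bound $\Delta$ is used only in the last step of (3). In Section 5 we replace that step and obtain a stronger result.

**Theorem 2.** *Theorem 1 holds without any bound on the degrees.*

This answers Problem 1 of [FG] negatively and Problem 2 positively. For Oh's class of graphs, the latter answer is already contained in [Oh].

Two classical ideas are used, and both are proved here in the form needed. The parity count is the one in Sperner's lemma, and looking for three nearby points on a triangle goes back to Gromov's "minimal size" [Gr, CDP]. Shortening a loop at its farthest point is the standard argument behind Dehn's algorithm in hyperbolic spaces; see [BH, Chapter III.H].

## 2. Conventions about faces

The *inside* of a cycle $C$ is the bounded component of $\mathbb R^2\setminus C$. The *inner* faces of a finite plane graph are all its faces except the outer one. We use the following standard facts about finite plane graphs (see [MT, Chapter 2]).

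- An edge borders at most two faces, and a vertex of degree $d\ge1$ borders at most $d$.
- Each inner face lies inside a cycle contained in its boundary.
- If the graph is connected, each face is bounded by a closed walk, and each inner face is an open disc.

Near each of its points, $G$ coincides with a finite subgraph, so the first fact holds for $G$. The other two transfer to $G$ by the following observation, which is usually taken for granted.

**(F)** *Let $F$ be a finite face with a boundary vertex in an infinite component $K$. Then $F$ lies in an inner face $F'$ of a finite connected subgraph of $G$. If $G$ has no finite component, then $F=F'$.*

To check this, take a finite connected $K'\subseteq K$ containing all edges of $K$ at boundary vertices of $F$. Let $F'$ be the face of $K'$ containing $F$, and follow its boundary walk from a corner of $F$. Each step leads to a boundary vertex of $F$, where $K'$ and $G$ agree, and hence to another corner of $F$. So no edge enters $F'$ from its boundary, and $G\cap F'$ is a union of components other than $K$. Since $K$ is unbounded, $F'$ is an inner face, and these components are therefore finite.

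## 3. Proof of (1)

Suppose that $|\partial S|\ge h|S|$ for all finite $S$, where $h>0$, and that all finite faces have length at most $D$. Put $\lambda=1/(1+h)$ and choose an integer $R\ge0$ with
$$\sum_{r>R}(6r+3)\lambda^r<1 .$$

**Lemma A.** *If a cycle $C$ is contained in the union of three geodesics, then every vertex inside $C$ is within distance $R$ of $C$.*

*Proof.* Let $v$ be a vertex inside $C$. Among the vertices within distance $r$ of $v$, let $s_r$ be the number inside $C$ and $t_r$ the number on $C$. A geodesic has at most $2r+1$ vertices within distance $r$ of $v$, so $t_r\le 6r+3$.

A neighbour of a vertex inside $C$ is inside or on $C$. Non-amenability, applied to the set counted by $s_r$, therefore gives $(1+h)s_r\le s_{r+1}+t_{r+1}$. Equivalently,
$$\lambda^rs_r-\lambda^{r+1}s_{r+1}\le\lambda^{r+1}t_{r+1}.$$
There are only finitely many vertices inside $C$, so $\lambda^rs_r\to0$. Summing over $r\ge0$ gives
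$$1=s_0\le\sum_{r\ge1}\lambda^rt_r .$$
By the choice of $R$, we must have $t_r>0$ for some $r\le R$. ∎

*Proof of (1).* Let $P$ be a side of a geodesic triangle, let $T$ be the union of the other two sides, and let $p$ be a vertex of $P$ not in $T$. We show that $d(p,T)\le4R+2D$.

Follow $P$ from $p$ in both directions until it first meets $T$, at $x$ and at $y$. The subpath $xPy$ and an $x$–$y$ path in $T$ form a cycle $C$. Colour the vertices of $C$ as follows:

- *red*: those of $xPp$ other than $x$;
- *blue*: those of $pPy$ other than $p$;
- *green*: the rest, including $x$.

All green vertices lie in $T$, and $C$ has exactly one red–blue edge. Give each vertex inside $C$ the colour of a nearest vertex of $C$.

A non-amenable graph has no finite component. So $C$ and everything inside it form a finite connected plane graph, whose inner faces are faces of $G$. Together, their boundary walks traverse each edge of $C$ once and each edge inside $C$ twice. Hence one of these walks has an odd number of red–blue steps. A closed walk with only red and blue vertices has an even number of such steps, so this walk has vertices of all three colours.

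Any two vertices of this walk are within distance $D$. By Lemma A, $C$ therefore has a red vertex $a$, a blue vertex $b$ and a green vertex $g$ at pairwise distances at most $2R+D$. Since $p$ lies between $a$ and $b$ on the geodesic $P$,
$$d(p,T)\le d(p,a)+d(a,g)\le d(a,b)+d(a,g)\le4R+2D. \qquad ∎$$

## 4. Proof of (2) and (3)

Suppose that $G$ is hyperbolic with constant $\delta$ and weakly non-amenable with function $f$. Put
$$k=2\delta+1,\qquad M=4k+f(4k).$$

The *hull* $[W]$ of a closed walk $W$ is the set of points of the plane that lie on $W$ or about which $W$ has non-zero winding number. The winding number is constant on each component of $\mathbb R^2\setminus W$ and is zero on the unbounded one. So $[W]$ is compact, and

$(*)$ *a connected set that avoids $W$ and meets $[W]$ is contained in $[W]$.*

The hull of a cycle consists of the cycle and its inside. A *piece* is the hull of a closed walk of length at most $4k$.

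**Lemma B.** *Each piece contains at most $M$ vertices. The hull of a closed walk of length $n\ge1$ is covered by at most $n$ pieces.*

*Proof.* Let $W$ have length at most $4k$, and let $I$ be the set of vertices in $[W]$ but not on $W$. Then $I$ is finite. Applying $(*)$ to edges shows that $\partial I$ lies on $W$. So $|I|\le f(4k)$, which proves the first claim.

We prove the second claim by induction on the length $n$ of $W$. It is trivial for $n\le4k$, so let $n>4k$. Fix a vertex $o$ of $W$, and let $p$ be a vertex of $W$ farthest from $o$ in $G$. Reading $W$ cyclically, let $P$ be a subwalk of length $2k$ with midpoint $p$, and call its ends $x$ and $y$.

Suppose that $P$ is a geodesic. By hyperbolicity, $p$ is within distance $\delta$ of a vertex $q$ on a geodesic from $o$ to an end of $P$, say $x$. Then
$$d(o,x)=d(o,q)+d(q,x)\ge\bigl(d(o,p)-\delta\bigr)+(k-\delta)>d(o,p),$$
contrary to the choice of $p$.

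So there is an $x$–$y$ walk $P'$ shorter than $P$. Let $W'$ be $W$ with $P$ replaced by $P'$, and let $W''$ be $P$ followed by the reverse of $P'$. Winding numbers add, so
$$[W]\subseteq[W']\cup[W''].$$
Here $[W'']$ is a piece, and by induction $[W']$ is covered by at most $n-1$ pieces. ∎

*Proof of (2).* We show that a finite face $F$ has at most $M$ boundary vertices, and hence length at most $M^2$.

The finite components of $G$ have at most $f(0)\le M$ vertices in total, since any finite union of them has empty boundary. So we may assume that $F$ has a boundary vertex in an infinite component. By (F), $F$ lies inside a cycle, so by Lemma B it meets a piece. By $(*)$ that piece contains $F$. Being closed, it also contains the boundary of $F$, which thus has at most $M$ vertices. ∎

*Proof of (3).* Let $S$ be a finite non-empty vertex set, and consider the finitely many faces with a boundary vertex in $S$. By (F), each is an open disc bounded by a closed walk. Let $U$ be the union of their closures, a compact set. Let $H$ be the finite graph obtained from the union of their boundaries by deleting $S$ and all edges at $S$.

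The interior of $U$ contains these faces, the vertices of $S$, and the interiors of the edges at $S$. So the topological frontier of $U$ lies in $H$. It follows that a face of $H$ containing a vertex of $S$ is contained in $U$, and is therefore an inner face of $H$.

Enclose each inner face of $H$ in a cycle contained in its boundary. These cycles have total length at most $2|E(H)|$, and their hulls cover $S$. By Lemma B, $|S|\le2M|E(H)|$.

Call a face of $G$ *mixed* if its boundary contains both a vertex of $S$ and an edge with no end in $S$. Let $m$ be the number of mixed faces. Every edge of $H$ lies on a mixed face, and such a face has length at most $M^2$ by the proof of (2). Hence
$$|S|\le2M^3m. \tag{$**$}$$
The boundary of a mixed face is connected, so it contains a vertex of $\partial S$. Thus $m\le\Delta|\partial S|$, and $|S|\le2M^3\Delta\,|\partial S|$. ∎

This completes the proof of Theorem 1.

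## 5. Removing the degree bound

This section is not needed for Theorem 1.

*Proof of Theorem 2.* The proofs of (1), (2) and $(**)$ did not use $\Delta$. So it suffices to show, in the setting of (3), that
$$m\le4\bigl(f(2)+2\bigr)|\partial S| .$$

On the boundary walk of each mixed face, choose a maximal run of consecutive vertices of $S$. The vertices just before and just after the run lie in $\partial S$. They may coincide, but they occupy different corners of the face, because the walk has an edge with no end in $S$. Join these two corners by a simple curve through the face. The curve cuts the face into two parts, each bordering an edge of $G$.

These $m$ curves meet $G$, and one another, only at their ends. A simple planar graph on $\partial S$ has at most $3|\partial S|$ edges. So the curves have at most $4|\partial S|$ different sets of ends: at most $3|\partial S|$ pairs and at most $|\partial S|$ singletons.

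Suppose that $t$ curves have the same set of ends $A$. They divide the plane into regions, at least $t-1$ of which are bounded. Each region contains one of the two parts of some mixed face, and hence the interior of an edge of $G$. It then contains an end of that edge, unless both ends lie in $A$, which happens for at most one edge.

So the set $X$ of vertices in the bounded regions satisfies $|X|\ge t-2$. But $X$ is finite and $\partial X\subseteq A$, so $|X|\le f(2)$. Thus $t\le f(2)+2$, and the bound on $m$ follows. ∎
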